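# Completeness of reduced Wu invariants, and a classification of intrinsically chiral graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan, Fletcher and Nikkuni used odd-valued crossing invariants to prove that $K_7$, the Möbius ladders $M_{2N+1}$ ($N\ge2$) and the Heawood graph are intrinsically chiral. We prove that reduced Wu invariants detect every intrinsically chiral 3-connected graph, and that this fails for 2-connected graphs. We then characterize intrinsic chirality combinatorially for all finite graphs, and show that deciding it is coNP-complete.

## 1. Introduction

Graphs are finite 1-complexes. Loops and multiple edges are allowed, except that 3-connected graphs are simple. Automorphisms are affine on edges, so $\operatorname{Fix}(\alpha)$ includes the midpoints of reversed edges. Embeddings are tame.

A graph is *intrinsically chiral* if none of its embeddings in $S^3$ is carried to itself, vertices to vertices, by an orientation-reversing homeomorphism. (To disregard vertices of degree two, suppress them first.)

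A *triple* $(G,\alpha,s)$ consists of a graph, an automorphism of order $n=2^k$ with $k\ge0$, and a sign $s=\pm1$. It is *realizable* if $hf=f\alpha$ for some embedding $f:G\to S^3$ and some homeomorphism $h$ of $S^3$ of degree $s$. Passing to an odd power of a homeomorphism shows that $G$ is intrinsically chiral if and only if no triple $(G,\alpha,-1)$ is realizable.

### Previous results

The invariants of [FFN] give a sufficient condition for intrinsic chirality. That paper constructs them by hand for the graphs named above. The results for $K_7$ and the ladders were first proved in [FW92] and [F89]. For $K_5$ and $K_{3,3}$, the relation between symmetries and Simon invariants is studied in [NT].

The strongest general results concern 3-connected graphs. Using hyperbolic geometry, Flapan [F95] proved that a realizable automorphism of such a graph is realizable by a periodic map. Flapan and Weaver [FW96] characterized intrinsic chirality of 3-connected graphs by three types of automorphism. Flapan and Yu [FY] extended rigidity to embeddings without certain separating spheres and to other 3-manifolds. They also give an example showing that it fails for general graphs.

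Further results treat complete multipartite graphs [FF], simple graphs with at most twelve edges [CKN], and the Heawood family [MW]. The survey [FM+] records that no classification of all intrinsically chiral graphs is known, and I know of no later one.

### New results

For $n\ge2$, put $\beta=\alpha^{n/2}$ and $F=\operatorname{Fix}(\beta)$. Call $(G,\alpha,-1)$ *admissible* if one of the following holds. These conditions are a version of the three Flapan–Weaver types.

- **(R)** $n\le2$, $\operatorname{Fix}(\alpha)$ is planar, and $\alpha$ preserves no component of $G-\operatorname{Fix}(\alpha)$.
- **(I)** $n=2$, and $\alpha$ fixes at most two points.
- **(S)** $n\ge4$, and $F$ embeds in a circle so that $\alpha|_F$ is the restriction of a reflection.

Call $(G,\alpha,+1)$ *admissible* if $n=1$, or if $F$ embeds in a circle so that $\alpha|_F$ is the restriction of a rotation.

Let $G$ be simple. Recall from [FFN, §2] the linking module $L(G)$, generated by symbols $E^{a,b}$ for disjoint oriented edges $a,b$. The Wu invariant is $\mathcal L(f)=\sum\ell(a,b)E^{a,b}$, where $\ell(a,b)$ is the signed number of crossings of $f(a)$ and $f(b)$. The automorphism $\alpha$ induces an automorphism $T$ of $L(G)$ with $\mathcal L(f\alpha)=T\mathcal L(f)$. A homomorphism $\varepsilon:L(G)\to\mathbb Z$ gives the *reduced Wu invariant* $\varepsilon(\mathcal L(f))$.

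Call $\varepsilon$ a *certificate for $\alpha$* if $\varepsilon(\mathcal L(f))$ is odd for every $f$ and
$$\sum_{i=0}^{2n-1}(-1)^i\,\varepsilon T^i=0.$$
For $n\le2$ this equation says $\varepsilon T=\varepsilon$, the invariance used in [FFN, §3]. For $n\ge4$ it is a weaker requirement.

**Theorem A (completeness).** *Let $G$ be 3-connected and nonplanar, and let $\alpha$ be an automorphism of 2-power order. The following are equivalent:*

- *(a) $(G,\alpha,-1)$ is admissible;*
- *(b) $(G,\alpha,-1)$ is realizable;*
- *(c) some embedding $f$ satisfies $\mathcal L(f\alpha)=-\mathcal L(f)$;*
- *(d) $\alpha$ has no certificate.*

*In particular, $G$ is intrinsically chiral if and only if every automorphism of 2-power order has a certificate.*

The equivalence of (a) and (b) is essentially contained in [F95, FW96]. Their equivalence with (c) and (d) is new, and its proof uses no hyperbolic geometry.

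The Wu invariant classifies embeddings up to spatial-graph homology [Ta], a relation much coarser than isotopy. So Theorem A also strengthens every intrinsic chirality theorem for a 3-connected graph: no embedding of the graph is even homologous to its mirror image, under any relabelling.

For general graphs we need one operation. Isolated vertices do not affect realizability and are discarded throughout. The *attachments* of a subgraph $B$ are its vertices that meet edges outside $B$. Suppose that $B$ has at least one edge and at most two attachments, and that its distinct images $B,\alpha B,\dots,\alpha^{d-1}B$ are pairwise edge-disjoint.

- If there are two attachments, let $G_{\rm out}$ be $G$ with each $\alpha^iB$ replaced by one edge joining its attachments. Let $G_{\rm in}$ be $B$ with a new edge joining its attachments.
- Otherwise, let $G_{\rm out}$ be $G$ with the edges of all the $\alpha^iB$ deleted, and let $G_{\rm in}=B$.

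The associated *splitting* replaces $(G,\alpha,s)$ by the two induced triples
$$(G_{\rm out},\alpha,s)\qquad\text{and}\qquad(G_{\rm in},\alpha^d,s^d).$$
It is *proper* if both graphs have fewer edges than $G$.

**Theorem B (classification).** *A triple is realizable if and only if some sequence of proper splittings, possibly empty, reduces it to triples each of which is admissible or has a planar graph. Thus an arbitrary finite graph $G$ is intrinsically chiral if and only if no triple $(G,\alpha,-1)$ has such a reduction.*

**Theorem C (sharpness and complexity).**

1. *There is an intrinsically chiral, 2-connected simple graph with an embedding $f$ and an automorphism $\alpha$ of order 4 such that $\mathcal L(f\alpha)=-\mathcal L(f)$.*
2. *Deciding whether a finite graph is intrinsically chiral is coNP-complete. It remains so for 3-connected graphs.*

## 2. Admissible triples

**Lemma 1.** *An admissible triple is realizable by an isometry. Conversely, a triple with nonplanar graph that is realized by a periodic PL homeomorphism is admissible.*

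*Proof.* In case (R), embed $\operatorname{Fix}(\alpha)$ in the equatorial 2-sphere. The components of its complement in $G$ are exchanged in pairs. Embed one from each pair in the open upper hemisphere, and reflect. The case $n=1$, $s=1$ is trivial.

In the other cases, view $S^3\subset\mathbb C^2$ and put $\zeta=e^{2\pi i/n}$. For $s=-1$, take $g(z_1,z_2)=(\bar z_1,\zeta z_2)$. For $s=1$, take $g(z_1,z_2)=(\eta z_1,\zeta z_2)$, where $\eta$ is the given rotation, or $\eta=1$ if $F$ is empty. Note that $\eta^{n/2}=1$.

By hypothesis, $F$ embeds equivariantly in $\operatorname{Fix}(g^{n/2})$. The cyclic group acts freely on $G-F$ and on the connected manifold $U=S^3-\operatorname{Fix}(g^{n/2})$. After subdividing $G$, map the remaining vertices and open edges into $U$, one orbit at a time. General position in $U/\langle g\rangle$ makes this an embedding.

For the converse we use Smith's theorem [Sm]. A nontrivial periodic homeomorphism of $S^3$ has fixed set $\emptyset$ or $S^1$ if it preserves orientation, and $S^0$ or $S^2$ if it reverses orientation.

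Let $g$ be a periodic realization. Since $g^n$ fixes a nonplanar graph pointwise, $g^n=1$. If $s=-1$ and $n=2$, then $g$ fixes exactly two points or exchanges the sides of a fixed sphere. This gives (I) or (R). If $s=-1$ and $n\ge4$, then $\operatorname{Fix}(g^{n/2})$ is a circle on which $g$ fixes exactly two points. This gives (S). If $s=1$ and $n\ge2$, then $\operatorname{Fix}(g^{n/2})$ is empty or a circle, and $g$ fixes all of it or none of it. So $g$ acts on it as a rotation, up to conjugacy. ∎

## 3. Proof of Theorem A

### 3.1 The formal implications

We use two facts stated in [FFN, §2]: $L(G)$ is free abelian, and $\mathcal L(hf)=\deg(h)\mathcal L(f)$. With Lemma 1, the second gives (a)⇒(b)⇒(c).

If (c) holds and $\varepsilon$ is a certificate, then evaluating the alternating sum at $\mathcal L(f)$ gives $2n\,\varepsilon(\mathcal L(f))=0$. This contradicts oddness, so (c)⇒(d).

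A crossing change alters $\mathcal L$ by $0$ or $\pm2E^{a,b}$, and each change $\pm2E^{a,b}$ can be produced by clasping $a$ around $b$. Hence the Wu invariants of all embeddings form exactly one coset $x_0+2L(G)$.

If (c) fails, this coset misses $\ker(1+T)$. The image of $x_0$ in the free abelian group $L(G)/\ker(1+T)$ is then not divisible by 2. So some $\varepsilon$ vanishes on $\ker(1+T)$ and is odd on $x_0$. The image of $\sum_{i<2n}(-T)^i$ lies in $\ker(1+T)$, so $\varepsilon$ is a certificate. Thus (d)⇒(c).

It remains to prove (c)⇒(a). Fix $f:G\to\mathbb R^3$ as in (c). We have $n\ge2$, because a Kuratowski subgraph has odd Simon invariant and so $\mathcal L(f)\ne0$.

The plan is to extract a group cohomology class from $\mathcal L(f)$ and identify it with the Euler class of a linear action on $S^3$. The framework of deleted joins and equivariant cohomology is the standard one for Borsuk–Ulam arguments; see [Mat] for deleted joins.

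### 3.2 The deleted join

For $Y\subset G$, put $D(Y)=\{(p,q)\in Y^2:p\ne q\}$. Let $J(Y)$ be the double mapping cylinder of the two projections $Y\leftarrow D(Y)\to Y$. Write its points as $(p,q,t)$ with $t\in[-1,1]$. It has the free involution
$$\sigma(p,q,t)=(q,p,-t).$$
Put $D=D(G)$ and $J=J(G)$. The group $\Lambda=\langle\alpha\rangle\times\langle\sigma\rangle$ acts on $J$.

**Lemma 2.** *$J$ is connected and $H_1(J;\mathbb Z)=H_2(J;\mathbb Z)=0$.*

*Proof.* The space $D$ is connected, because no point separates $G$. Ko and Park [KP, §3] proved that $H_1(D;\mathbb Z)$ is free of rank $2b_1(G)$ whenever $G$ is simple, 3-connected and nonplanar.

Chordless cycles generate $H_1(G)$, and each of them misses a vertex. So the projections give a surjection $H_1(D)\to H_1(G)\oplus H_1(G)$. Comparing ranks, it is an isomorphism. The lemma now follows from the Mayer–Vietoris sequence. ∎

Let $\varphi(p,q)=(f(p)-f(q))/|f(p)-f(q)|$, and define
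$$\Phi:J\to S^3,\qquad \Phi(p,q,t)=\bigl(\sqrt{1-t^2}\,\varphi(p,q),\,t\bigr).$$
Then $\Phi\sigma=-\Phi$. Put $x=\Phi^*[S^3]\in H^3(J;\mathbb Z)$. We claim that
$$\sigma^*x=x,\qquad \alpha^*x=-x. \tag{1}$$

The first equation holds because the antipodal map of $S^3$ has degree 1.

For the second, recall that $D$ deformation retracts onto the union of all products of two disjoint closed cells. Send $E^{a,b}$ to the cochain equal to 1 on $a\times b$ and $b\times a$, and to 0 elsewhere. This defines a homomorphism $L(G)\to H^2(D)$. The image of $\mathcal L(f)$ counts, with signs, the $\varphi$-preimages of the two poles. It is therefore $2\varphi^*[S^2]$, up to a fixed sign convention.

The Mayer–Vietoris coboundary takes this class to $2x$. The same construction for $f\alpha$ gives $2\alpha^*x$. So (c) implies $2\alpha^*x=-2x$. By Lemma 2, $H^3(J;\mathbb Z)$ is torsion-free, and (1) follows.

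### 3.3 An Euler class

Let $\mathbb Z_\chi$ denote $\mathbb Z$ with $\alpha$ acting by $-1$ and $\sigma$ acting by $+1$. Consider the Serre spectral sequence of $J\to E\Lambda\times_\Lambda J\to B\Lambda$ with coefficients $\mathbb Z_\chi$. Rows 1 and 2 vanish by Lemma 2, and $x\in E_2^{0,3}$ by (1). Hence $x$ transgresses to a class
$$e=d_4x\in H^4(\Lambda;\mathbb Z_\chi).$$
This class vanishes in the Borel cohomology $H^4_\Lambda(J;\mathbb Z_\chi)$. Consequently:

> **(V)** If $\Pi\le\Lambda$ and there is a $\Pi$-equivariant map $Y\to J$, then $e$ pulls back to zero in $H^4_\Pi(Y;\mathbb Z_\chi)$. In particular, $e|_\Pi=0$ if $\Pi$ fixes a point of $J$.

On the other hand, $e|_{\langle\sigma\rangle}\ne0$. Indeed, by naturality under $\Phi$, it is the transgression of the generator for the antipodal action on $S^3$. That is the nonzero element of $H^4(\mathbb Z/2;\mathbb Z)$, since $H^4(\mathbb{RP}^3;\mathbb Z)=0$.

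For $j=0,1$, let $V_j=\mathbb C^2$ be the real representation of $\Lambda$ given by
$$\sigma=-1,\qquad \alpha(z_1,z_2)=(\bar z_1,\zeta^jz_2),\qquad \zeta=e^{2\pi i/n}.$$
Its orientation module is $\mathbb Z_\chi$, so it has an Euler class $e_j\in H^4(\Lambda;\mathbb Z_\chi)$.

Let $u,w\in H^1(\Lambda;\mathbb F_2)$ be the classes dual to $\alpha,\sigma$. Let $y$ be the mod 2 Chern class of the character $\alpha\mapsto\zeta$, $\sigma\mapsto1$. The ring $H^*(\langle\alpha\rangle;\mathbb F_2)$ has basis $y^i,uy^i$ ($i\ge0$). In it, $u^2=y$ if $n=2$, and $u^2=0$ if $n\ge4$. By the Whitney formula, the mod 2 reduction of $e_j$ is
$$\bar e_j=w(w+u)(w^2+jy). \tag{2}$$

**Lemma 3.** *Either $e=e_0$ or $e=e_1$.*

*Proof.* The group $H^i(\langle\alpha\rangle;\mathbb Z_\chi)$ is $\mathbb Z/2$ for odd $i$ and zero for even $i$. In the Künneth formula for $H^4(\Lambda;\mathbb Z_\chi)$, all tensor terms therefore vanish. The only nonzero Tor terms are two copies of $\mathbb Z/2$, in bidegrees $(1,4)$ and $(3,2)$.

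So this group has order 4, and exactly two of its elements restrict nontrivially to $H^4(\langle\sigma\rangle;\mathbb Z)=\mathbb Z/2$. By (2), $e_0$ and $e_1$ are distinct and both restrict nontrivially. So does $e$. ∎

### 3.4 Two tests

**Lemma 4.** *Regard $w$ as a class in $H^1_{\langle\sigma\rangle}(J(F);\mathbb F_2)$.*

1. *If $w=0$, then $F$ has at most two points.*
2. *If $w^2=0$, then $F$ is a circle or a disjoint union of arcs and points.*
3. *If $w^3=0$, then $F$ is planar.*

*Proof.* The following simplicial deleted joins are spheres [Mat, §§5.5–5.6]:

- $S^1$ for three points;
- $S^2$ for $K_{1,3}$ and for $K_3\sqcup K_1$;
- $S^3$ for $K_{3,3}$ and for $K_5$.

Indeed, three points, $K_3\sqcup K_1$ and $K_5$ equal their Alexander duals, so they give Bier spheres. The other two cases follow because deleted joins commute with joins.

A topological copy of one of these complexes in $F$ gives a $\sigma$-map from the corresponding sphere $S^m$ to $J(F)$. For a free involution of $S^m$ we have $w^m\ne0$. This proves (1) and (2), and (3) follows by Kuratowski's theorem. ∎

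For $\tau\in\{\alpha,\sigma\alpha\}$ we have $\Lambda=\langle\tau\rangle\times\langle\sigma\rangle$. Let $S_\tau$ be the circle on which $\sigma$ acts antipodally and $\tau$ acts trivially.

**Lemma 5.**

1. *If $\alpha$ fixes three points, there is a $\Lambda$-map $S_\alpha\to J$.*
2. *If $\alpha$ acts as a free involution on a nonempty path-connected subset of $G$, there is a $\Lambda$-map $S_{\sigma\alpha}\to J$.*
3. *If $n=2$, then $\bar e_0$ is nonzero on $S_{\sigma\alpha}$. If $n\ge4$, then $\bar e_1$ is nonzero on both $S_\alpha$ and $S_{\sigma\alpha}$.*

*Proof.* For (1), use the deleted join of the three points. For (2), choose a loop $c:S^1\to G$ in the subset with $c(-z)=\alpha c(z)$, and map $z$ to $(c(z),c(-z),0)$.

For (3), note that
$$H^*_\Lambda(S_\tau;\mathbb F_2)=H^*(\mathbb Z/n;\mathbb F_2)\otimes\mathbb F_2[\xi]/(\xi^2).$$
Here $u,y$ map to the usual classes in the first factor. The class $\xi$ is the image of $w$ if $\tau=\alpha$, and of $w+u$ if $\tau=\sigma\alpha$. In both cases $w(w+u)$ maps to $\xi u$.

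If $n=2$ and $\tau=\sigma\alpha$, then $w^2$ maps to $u^2$, so $\bar e_0$ maps to $\xi u^3\ne0$. If $n\ge4$, then $w^2$ maps to zero, so $\bar e_1$ maps to $\xi uy\ne0$. ∎

### 3.5 The case $n=2$

Here $\alpha$ acts trivially on $J(F)$, so
$$H^*_\Lambda(J(F);\mathbb F_2)=H^*_{\langle\sigma\rangle}(J(F);\mathbb F_2)[u].$$
By (V), the reduction of $e$ vanishes in this ring.

If $e=e_1$, then $w(w+u)^3=0$. The coefficient of $u^3$ gives $w=0$, so (I) holds by Lemma 4.

If $e=e_0$, then $w^4+w^3u=0$. Thus $w^3=0$ and $F$ is planar. By Lemma 5(2),(3) and (V), no component of $G-F$ is invariant. So (R) holds.

### 3.6 The case $n\ge4$

Choose $p\in G-F$. The involution $\sigma\beta$ fixes $(p,\beta p,0)$, so $e|_{\langle\sigma\beta\rangle}=0$. But $\sigma\beta$ acts as $-1$ on $V_0$, so $e_0|_{\langle\sigma\beta\rangle}\ne0$. Hence $e=e_1$.

*First, $\alpha^2$ fixes $F$ pointwise.* Otherwise some $p\in F$ has an orbit of size $m$ with $4\le m\le n/2$. Put $\gamma=\alpha^{m/2}$. The element $\sigma\gamma$ has order $r=2n/m\ge4$ and fixes $(p,\gamma p,0)\in J$. It acts on $V_1$ by
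$$(z_1,z_2)\mapsto(-z_1,-\zeta^{m/2}z_2),$$
and $-\zeta^{m/2}$ is a primitive $r$-th root of unity. So $V_1$ restricts to $\lambda^{r/2}\oplus\lambda$ for a faithful character $\lambda$ of $\langle\sigma\gamma\rangle$. Its Euler class is
$$\tfrac r2\,c_1(\lambda)^2\ne0\quad\text{in}\quad H^4(\mathbb Z/r;\mathbb Z)=\mathbb Z/r.$$
This contradicts (V).

*Second, $F$ is a circle or a disjoint union of arcs and points.* Restrict to $\langle\beta,\sigma\rangle$, and let $\mu$ be the degree-one class dual to $\beta$. Then $u\mapsto0$ and $y\mapsto\mu^2$, so $\bar e_1\mapsto w^4+w^2\mu^2$. Since $\beta$ acts trivially on $J(F)$, (V) gives $w^2=0$ there. Apply Lemma 4.

*Third, $\alpha$ fixes at most two points, and it fixes at least one if $F$ is a circle.* This follows from the first step, Lemma 5 and (V).

If $F$ is a circle, $\alpha|_F$ is therefore a reflection. Otherwise $F$ has at most two invariant components, each a point or a reversed arc, and its other components are exchanged in pairs. Place the invariant components at the fixed points of a reflection of a circle, and place the pairs symmetrically. In both cases (S) holds. This proves Theorem A. ∎

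## 4. Proof of Theorem B

### 4.1 Sufficiency

Adding isolated vertices or pendant edges equivariantly preserves realizability. To see this, embed the pendant edges as short radial segments. The complement of a graph in $S^3$ is connected, and so is its complement in a small sphere about a vertex. So an isotopy fixing the old graph moves the images of the new pieces to the required positions.

**Lemma 6.** *If both triples produced by a splitting are realizable, so is the original triple.*

*Proof.* Let $G^+$ be $G$ with each $\alpha^iB$ replaced by a new vertex $x_i$ joined to its attachments. Let $B^+$ be $B$ with a new vertex $x_*$ joined to its attachments. These graphs arise from $G_{\rm out}$ and $G_{\rm in}$ by subdivision, or by adding isolated vertices and pendant edges. So they have realizations $h_{\rm out}$ and $h_{\rm in}$, of degrees $s$ and $s^d$.

After isotopies, $h_{\rm out}$ cyclically permutes small balls $U_i$ about the $x_i$, and $h_{\rm in}$ preserves a small ball $U_*$ about $x_*$. Choose a homeomorphism $\psi:\partial U_*\to\partial U_0$ matching the points of the two graphs according to the attachments.

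The maps $h_{\rm in}$ and $\psi^{-1}h_{\rm out}^d\psi$ of $\partial U_*$ have the same degree and permute the marked points in the same way. There are at most two marked points, so these maps are isotopic relative to them. Adjust $h_{\rm in}$ in a collar so that they agree.

Replace each $U_i$ by a copy $Y_i$ of the ball $S^3-\operatorname{int}U_*$, attached by $h_{\rm out}^i\psi$. Extend $h_{\rm out}$ by the identity $Y_i\to Y_{i+1}$ for $i<d-1$, and by $h_{\rm in}:Y_{d-1}\to Y_0$. This gives a homeomorphism of $S^3$ of degree $s$.

It preserves a graph that differs from $G$ only in that each $\alpha^iB$ is joined to the rest by connecting edges. These edges form an invariant forest. Contract each of its trees, by coning the graph and the homeomorphism in invariantly chosen ball neighbourhoods. The result realizes $(G,\alpha,s)$. ∎

Mason [Mas] proved that any two planar embeddings of a connected graph are ambient isotopic in 3-space. Apply this to $f$ and $f\alpha$, and compose with the reflection in the plane if $s=-1$. This shows that every triple with connected planar graph is realizable. Lemma 6, applied to components, removes the connectedness assumption. Together with Lemmas 1 and 6, this proves sufficiency.

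### 4.2 Necessity

We use the following standard results [JS, Jo, Th], in the form in which they are applied in [FY, §3].

> Let $M$ be a compact orientable irreducible 3-manifold with boundary. Let $P\subset\partial M$ be a union of disjoint incompressible annuli, with $\partial M-P$ incompressible. There is a characteristic finite family $\Omega$ of disjoint incompressible tori and annuli with boundary in $\partial M-P$, unique up to isotopy of $(M,P)$. For each piece $W$ of $M$ cut along $\Omega$, let $P_W$ be the part of $\partial W$ coming from $P\cup\Omega$. One of the following holds.
>
> 1. $W$ is Seifert fibred.
> 2. $(W,P_W)$ is $I$-fibred. In this case $\partial W-P_W$ has at most two components.
> 3. $W-P_W$ is hyperbolic of finite volume with geodesic boundary. By the theorems of Mostow and Waldhausen, every homeomorphism of $(W,P_W)$ is then isotopic to a periodic one, induced by an isometry.

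Let $h$ realize $(G,\alpha,s)$, with $G\subset S^3$ nonplanar as an abstract graph. By induction on the number of edges, it suffices to show that the triple is admissible or splits properly into realizable triples.

**Step 1: elementary reductions.** If $G$ is disconnected, let $B$ be a component. If $G$ is connected with several blocks, counting loops as blocks, let $B$ be an end block. In both cases the splitting is proper. The two graphs are subgraphs of $G$, so $h$ and $h^d$ realize the two triples.

Now let $G$ be a block. If it has a vertex of degree two, let $B$ be the maximal path through it whose interior vertices have degree two. The splitting is proper, $G_{\rm out}$ is equivariantly homeomorphic to $G$, and $G_{\rm in}$ is a cycle.

So we may assume that $G$ is loopless and 2-connected, with minimum degree at least three. Being nonplanar, it has at least five vertices.

Take a regular neighbourhood $N$ of $G$, made of vertex balls $N_v$ and edge tubes. Let $M$ be its exterior, $P$ the union of the lateral annuli of the tubes, and $Q_v=M\cap N_v$. Since $G$ is connected, $M$ is irreducible.

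A compressing disc for $Q_v$, coned off at $v$, would give a sphere meeting $G$ only at $v$, with edges on both sides. So every $Q_v$ is incompressible, and hence so is $P$.

By uniqueness of regular neighbourhoods and of $\Omega$, we may assume that $h$ respects the balls and tubes, preserves $\Omega$, and is conical on the vertex balls. The boundary curves of the annuli in $\Omega$ are noncontractible in the surfaces $Q_v$.

**Step 2: separating spheres.** An annulus of $\Omega$ joining $Q_v$ to $Q_{v'}$, with $v\ne v'$, cones off to a sphere meeting $G$ exactly in $\{v,v'\}$. Each side contains an edge at $v$ and an edge at $v'$. Call the sphere *large* if each side contains at least two edges. Distinct such spheres meet only at vertices, so each lies in one closed side of any other.

Suppose a large sphere exists. Among all closed sides of large spheres, choose one, $C$, that is minimal under inclusion. No large sphere meets $\operatorname{int}C$, since one of its sides would then lie properly inside $C$. It follows that distinct minimal sides have disjoint interiors. In particular, this holds for the distinct images $C,hC,\dots,h^{d-1}C$. Hence $B=G\cap C$ defines a proper splitting.

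In each ball $h^iC$, replace the graph by the cone on its two boundary vertices, and redefine $h$ by coning. This realizes $(G_{\rm out},\alpha,s)$. Doing the same for $h^d$ in the ball complementary to $C$ realizes $(G_{\rm in},\alpha^d,s^d)$.

**Step 3: no large sphere exists.** We show that the triple is admissible. The argument follows the rigidity proofs of [F95, FY]. We give it because our hypothesis concerns only the characteristic annuli.

Each $A\in\Omega$ cuts off a region $E_A\subset M$, as follows.

- If $A$ is a torus, $E_A$ is its side that misses $N$.
- If $A$ joins different vertex balls, one side of its sphere contains a single edge. Let $E_A$ be the part of $M$ on that side. Then $E_A\cap\partial M$ is the lateral annulus of that edge together with two collars.
- If $\partial A\subset Q_v$, then $\partial A$ divides $\partial N_v$ into an annulus and two discs, and both discs meet $G$. Since $G-v$ is connected, the region outside $N_v$ between $A$ and that annulus misses the rest of $N$. This region is $E_A$.

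In each case $\partial E_A$ is a torus, and the closure of $S^3-E_A$ is a solid torus. For a torus $A$, this follows from incompressibility and Alexander's theorem. For an annulus $A$, the core of the annulus $E_A\cap\partial M$ bounds a disc in $N$, which is a meridian disc. Thus each $E_A$ is a knot exterior, possibly of the trivial knot.

Each $E_A$ meets at most two of the $Q_v$, so no two of these regions cover $M$. Hence any two are nested or disjoint. Removing the maximal ones leaves a single piece $W$, and $h(W)=W$.

The boundary of $W$ consists of tori and a surface $\Sigma$. The latter is obtained from $\partial N$ by replacing the annuli $E_A\cap\partial M$ by the corresponding annuli $A$. Since $\Sigma$ has genus at least two, $W$ is not Seifert fibred. Since $\partial W-P_W$ has a component in every $Q_v$, the pair is not $I$-fibred. So $h|_W$ is isotopic, as a map of $(W,P_W)$, to a periodic isometry $g$.

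One at a time, replace each maximal $E_A$ by a solid torus whose meridian is the preferred longitude of $E_A$. Each replacement again yields $S^3$, and the remaining regions are still knot exteriors for the reasons above. When $A$ is an annulus, the new solid torus is a product region between $A$ and $E_A\cap\partial M$, and we absorb it into $N$.

We have now embedded $W$ in $S^3$ so that its complement consists of solid tori and a copy of $N$ bounded by $\Sigma$. The lateral annuli of the new edge tubes belong to $P_W$. The map $g$ permutes them, and the holed spheres between them, as $\alpha$ permutes edges and vertices.

Preferred longitudes are determined homologically, so $h$, and hence $g$, preserves the filling slopes. On the cusp tori $g$ is a Euclidean isometry. It therefore extends periodically over the solid tori.

Extend $g$ by coning, first over the end discs of the tubes and then over the tubes and vertex balls. The cones on the centres of the discs form a copy of $G$ on which $g$ induces $\alpha$. We obtain a periodic PL realization of degree $s$. By Lemma 1 the triple is admissible. This proves Theorem B. ∎

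## 5. Proof of Theorem C

Fix an 8-connected simple graph $Z$ that contains $K_5$ and has no nontrivial automorphism. A large random graph has these properties with high probability. Choose distinct vertices $z_1,\dots,z_5$, and let $Z'$ be a disjoint copy of $Z$. Define three graphs:

- $K$ is $Z\cup Z'$ together with the edges $a=z_4z_5'$ and $b=z_4'z_5$.
- $H$ is $K$ together with the edges $z_iz_i'$ for $i=1,2,3$. It is 3-connected.
- $H_2$ is $H$ with $a$ and $b$ replaced by parallel pairs $a_1,a_2$ and $b_1,b_2$.

In each graph, the only edge cut with fewer than eight edges separates $Z$ from $Z'$. So every automorphism acts on vertices as the identity or as the exchange $\iota:z\leftrightarrow z'$. On the connected graph $K$, the involution $\iota$ has no fixed point.

### 5.1 Sharpness

We first show that $H_2$ is intrinsically chiral. Suppose $(H_2,\alpha,-1)$ is realizable. The automorphism $\alpha$ cannot fix a $K_5$ pointwise, because its Simon invariant is odd. So $\alpha$ acts as $\iota$ on vertices.

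It fixes the three midpoints of the edges $z_iz_i'$, which excludes (I) and (S). These are its only fixed points and their complement is connected, which excludes (R). For the same reasons, $(H,\iota,-1)$ is not admissible.

In $H$ or $H_2$, if $B$ has at most two attachments, then $B$ or its complement spans at most two vertices. Hence $(H,\iota,-1)$ has no proper splitting. For $H_2$, the complements of the two parallel pairs overlap and are exchanged by $\alpha$. So a proper splitting must take $B$ to be a parallel pair, and it produces $(H,\iota,-1)$. This contradicts Theorem B.

Subdivide each of $a_1,a_2,b_1,b_2$ once. The resulting graph is simple, 2-connected and intrinsically chiral. Let $\alpha$ extend $\iota$ by
$$a_1\mapsto b_1\mapsto a_2\mapsto b_2\mapsto a_1.$$

Draw $H$ symmetrically about a vertical line, with $Z$ on the left. Let each of the five connecting edges meet the line once, and let the only crossing on the line be between $a$ and $b$. Choose the over- and under-strands at all other crossings symmetrically.

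Orient $a$ from $z_4$ and $b$ from $z_4'$. Replace them by close parallel copies, subdivided before their first crossings. At the four central crossings, choose sign $+$ for $a_1b_1$ and $a_2b_2$, and sign $-$ for $a_2b_1$ and $a_1b_2$.

By this choice, $\alpha$ negates the contribution of the central crossings to the Wu invariant. The contribution of the other crossings does not depend on which parallel copy is used, and it is negated by the reflection. Hence $\mathcal L(f\alpha)=-\mathcal L(f)$.

### 5.2 Complexity

By Theorem B, an automorphism and a tree of proper splittings witness that a graph is not intrinsically chiral. A proper splitting of a graph with $m$ edges produces graphs with $m_1,m_2<m$ edges, where $m_1+m_2\le m+2$. By induction, at most $\max(m-3,0)$ splittings are applied to graphs with four or more edges. Smaller graphs are planar and need not be split. Splittings, planarity and admissibility can all be checked in polynomial time. So intrinsic chirality is in coNP.

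For hardness, we use Lubiw's theorem [Lu]: it is NP-complete to decide whether a simple graph $X$ has an automorphism of order two that fixes no vertex. Taking the complement if necessary, assume that $X$ is connected and has at least two vertices.

Form $X'$ by replacing every edge of $X$ by two paths of length two, and attaching one pendant edge to every original vertex. Let $G$ be $K\sqcup X'$ together with all edges between $K$ and $X'$. This graph is 3-connected and nonplanar.

The vertices of $K$ form a component of the complement of $G$. It is the only component whose vertices span a triangle in $G$, because $X'$ is bipartite. Hence every automorphism of $G$ preserves $K$ and $X'$.

Suppose $X$ has an involution fixing no vertex. It extends to a fixed-point-free involution of $X'$, by exchanging the two paths over each reversed edge. Together with $\iota$, this gives an involution of $G$ of type (I). So $G$ is not intrinsically chiral.

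Conversely, suppose $G$ is not intrinsically chiral. By Theorem A, some $(G,\alpha,-1)$ is admissible. Since $\alpha^2$ fixes $K$ pointwise, (S) is impossible. Since $K$ is nonplanar, $\alpha|_K=\iota$. Then $K$ lies in an invariant component of $G-\operatorname{Fix}(\alpha)$, so (R) is impossible. Thus (I) holds.

The original vertices of $X'$ are the neighbours of its leaves, so $\alpha$ induces an automorphism of $X$. It fixes no vertex of $X$, because the pendant edge at such a vertex would be fixed pointwise. Hence $X$ has an involution fixing no vertex. This proves Theorem C. ∎
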